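\documentclass{amsart}
\usepackage[top=2.5cm,bottom=2.5cm,left=3.3cm,right=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\title[Branes on generalized complex nilmanifolds]{Categories of Branes and T-Duality for Generalized Complex Nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\mathfrak e}
\newcommand{\s}{\mathfrak s}
\newcommand{\p}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}
\newcommand{\fl}{\mathfrak l}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Br}{\mathcal B}
\newcommand{\Lb}{\mathcal L}
\newcommand{\Kos}{\mathcal K}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}
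\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ann}{Ann}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}#1}
\theoremstyle{named}
\newtheorem*{namedtheorem}{}

\begin{document}

\begin{abstract}
We construct a category of branes for every invariant generalized complex structure on a nilmanifold, twisted by any gerbe with invariant curvature. There is no formal parameter. We prove that the category is independent of the polarization used to define it, that it is smooth and proper, and that its Hochschild cohomology is the Lie algebroid cohomology of the generalized complex structure. For a complex structure it is the derived category of coherent sheaves. Finally, we prove that the topology changing T-duality of Cavalcanti and Gualtieri is an equivalence of these categories.
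\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A complex manifold has a derived category of coherent sheaves, and a symplectic manifold has a Fukaya category. Generalized complex geometry \cite{Gu} contains both kinds of manifold. Since the work of Kapustin \cite{Ka} it has been expected that a compact manifold with a gerbe, and a generalized complex structure twisted by the curvature $H$ of that gerbe, has a \emph{category of branes}. Different manifolds should sometimes have the same category. The model for this is the following theorem.

\begin{theorem*}[Mukai \cite{Mu}]
The Poincar\'e bundle induces an equivalence between the derived categories of an abelian variety and of its dual.
\end{theorem*}

The geometry behind this equivalence is much more general. T-duality relates two torus bundles with $H$-flux, usually of different topology \cite{BEM}.

\begin{theorem*}[Cavalcanti--Gualtieri \cite{CG2}]
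T-duality gives a bijection between the torus invariant generalized complex structures on the two bundles.
\end{theorem*}

Cavalcanti and Gualtieri explain that this bijection resembles a Fourier--Mukai transform. To turn the resemblance into a theorem one first has to construct the categories. This was recently done for tori without $H$-flux, using non-commutative curved deformations of the Dolbeault algebra.

\begin{theorem*}[\cite{AB}, \cite{ACHRW}]
A translation invariant generalized complex structure on a torus of dimension $2n$ has a derived category, which is invariant under $O(2n,2n;\Z)$.
\end{theorem*}

\textbf{Beyond tori.}
We treat all nilmanifolds $M=\Gamma\backslash G$, where $G$ is a simply connected nilpotent Lie group and $\Gamma$ is a lattice. Two difficulties appear that tori do not have. First, there may be no Dolbeault algebra to deform. All $34$ nilpotent Lie algebras of dimension six carry generalized complex structures, but five of them carry neither a complex nor a symplectic structure \cite{CG1}. Second, T-duality turns a Chern class into a non-torsion $H$-flux. Such a flux admits no twisted vector bundles, so that the cohesive modules of \cite{Bl,AB} are unavailable.

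We start instead from a real polarization of the symplectic leaves, given by a subgroup $P\subset G$. To it we attach a Fr\'echet dg-algebra
\[A_P=\Omega(G/P)\rtimes\Gamma .\]
Here $G/P\cong\R^m\times\C^k$, and $\Omega$ is the de Rham--Dolbeault complex with Schwartz coefficients. The imaginary part of the generalized complex structure enters through real exponential weights. For a symplectic $2$-torus polarized by circles, $A_P$ is Morita equivalent to the Dolbeault algebra of the mirror elliptic curve. We define a derived category $D(A_P)$ and a subcategory $\Br(A_P)$ generated by the modules whose identity is nuclear over $A_P$.

\medskip\noindent\textbf{Contents of the paper.}

\emph{Independence of the polarization.}
Two polarizations are related by an explicit bimodule $K_{12}$, a non-abelian Laplace kernel. It takes over the role of the Poincar\'e bundle.

\begin{namedtheorem}[Theorem \ref{ThmIndep}]
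The kernel $K_{12}$ induces equivalences $D(A_{P_2})\simeq D(A_{P_1})$ and $\Br(A_{P_2})\simeq\Br(A_{P_1})$. Up to a shift, $K_{12}\otimes K_{23}\simeq K_{13}$.
\end{namedtheorem}

We may therefore write $D(M)$ and $\Br(M)$, and we call $\Br(M)$ the category of branes.

\emph{Smoothness, properness and deformations.}
The freedom to change the polarization is also our main tool. A geometric brane is easiest to study in a polarization adapted to it. We apply this principle to the diagonal of $M\times M$.

\begin{namedtheorem}[Theorem \ref{ThmBrane} and Corollary \ref{CorSmooth}]
Every invariant generalized complex brane which meets the symplectic leaves in Lagrangian submanifolds defines an object of $\Br(M)$. The algebra $A=A_P$ is smooth, in the sense that the diagonal bimodule belongs to $\Br(A\hot A^{op})$.
\end{namedtheorem}

\begin{namedtheorem}[Theorem \ref{ThmProper}]
The graded morphism spaces of $\Br(M)$ are finite-dimensional.
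\end{namedtheorem}

\begin{namedtheorem}[Theorem \ref{ThmHH}]
Let $L$ be the Lie algebroid of the generalized complex structure. Then $\HH^*(A_P)\cong H^*(M,L)$ as graded vector spaces.
\end{namedtheorem}

The groups $H^2(M,L)$ and $H^3(M,L)$ contain the infinitesimal deformations of the generalized complex structure and their obstructions \cite{Gu}. In the symplectic case the morphism spaces between equal or transverse Lagrangian subnilmanifolds are the expected Floer groups, see Corollary \ref{CorFloer}.

\emph{T-duality.}
In the last section we identify the category in the complex case and prove the duality theorem.

\begin{namedtheorem}[Theorem \ref{ThmComplex}]
For a complex nilmanifold with the trivial gerbe, $\Br(M)\simeq D^b_{\mathrm{coh}}(M)$. With a $B$-field one obtains twisted sheaves.
\end{namedtheorem}

\begin{namedtheorem}[Theorem \ref{ThmT}]
Generalized complex nilmanifolds with gerbes which are T-dual along a central circle have equivalent categories $D$ and $\Br$. The equivalence is given by a kernel.
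\end{namedtheorem}

The problem for arbitrary generalized complex manifolds, in particular those with type change, remains open. We also do not compare our products with those of the Fukaya category. For tori, we prove agreement with the categories of \cite{AB} only for complex structures with a $B$-field.

\medskip\noindent\textbf{Relation with other work.}
The closest results are those of Antweiler--Block \cite{AB} and of Antweiler--Cort\'es--Holstein--R\"oser--Witte \cite{ACHRW}. Our weak equivalences are a non-unital version of the Fr\'echet twist-equivalences of \cite{AB}, and Proposition \ref{PropPhase}(3) comes from there. Fukaya \cite{Fu} proposed the algebra of a Lagrangian foliation of a torus as a non-commutative mirror. Our kernels categorify the intertwining operators of Kirillov \cite{Ki} and Lion \cite{Li}, and we use their induction on polarizations. Real exponential kernels occur in \cite{KS,Ta}. Finiteness by nuclear operators goes back to Cartan--Serre and Kiehl--Verdier \cite{KV}.

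The Morita equivalence behind Theorem \ref{ThmT} is a dg version of that of Raeburn--Rosenberg \cite{RR}. See \cite{BD} for gerbes on torus bundles and \cite{dBGS} for the geometry of T-dual nilmanifolds. Mirrors of the Kodaira--Thurston manifold are described in \cite{Ab,AH}.

\medskip\noindent\textbf{Notations and conventions.}
We write $\hot$ or $\boxtimes$ for the completed projective tensor product, and $\otimes_A$ for its Hausdorff quotient balanced over $A$. For a nuclear Fr\'echet space $V$, the functor $V\hot(-)$ is exact on Fr\'echet spaces and commutes with countable products. Koszul signs are suppressed in formulas on elements.

Invariant means left invariant. Groups act on functions and forms by $gf=(g^{-1})^*f$. Group cochains are normalized, with differential $\delta$. Thus $(\delta f)_g=gf-f$ and $(\delta h)_{g,g'}=gh_{g'}-h_{gg'}+h_g$. We use Malcev coordinates throughout \cite{CoG}. In them, quotients of $G$ by connected subgroups are affine spaces, the projections between them are polynomially trivial, and discrete subgroups are copies of $\Z^r$.

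\section{Tempered crossed products}
\subsection{Algebras and modules}

\begin{definition}
A \emph{polynomial space} is a space $X=\R^m\times\C^k$, with coordinates $(x,z)$. A \emph{map} of such spaces is a real polynomial map whose complex components lie in $\C[z]$. Let $\Omega(X)$ be the algebra of complex forms with Schwartz coefficients, modulo the $dz_j$. Its differential is $d=d_x+\bar\partial_z$. A \emph{weight} is a real polynomial $w$, and
\[\Omega(X,w):=e^w\,\Omega(X)\cong(\Omega(X),d+dw).\]
The version with polynomial coefficients is denoted by $\Omega_{pol}(X)$. Its cohomology is the algebra $\C[z]$ of \emph{holomorphic polynomials}.
\end{definition}

Let a simply connected nilpotent group $G$ act polynomially on a polynomial space $Y$, and let $\Gamma\subset G$ be discrete.

\begin{definition}
A \emph{twist} $(h,\sigma)$ consists of a real polynomial $h_g(y)$ on $G\times Y$ and a multiplicative $2$-cocycle $\sigma$ of $\Gamma$ with $|\sigma|=e^{\delta h}$. We require that $\sigma=b^{-1}e^c$, where $b:\Gamma^2\to U(1)$ and $c$ is a polynomial on $G^2\times Y$, holomorphic on $Y$. Introduce symbols $u_\gamma$ with
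\[u_\gamma a=(\gamma a)u_\gamma,\qquad u_\gamma u_{\gamma'}=\sigma_{\gamma,\gamma'}u_{\gamma\gamma'},\qquad du_\gamma=0,\]
and put $v_\gamma=e^{-h_\gamma}u_\gamma$. The algebra $A=\Omega(Y)\rtimes\Gamma$ consists of the sums $\sum a_\gamma v_\gamma$ for which $(a_\gamma)$ is a Schwartz form on $\Gamma\times Y$.
\end{definition}

The $v_\gamma$ multiply with the cocycle $\sigma/|\sigma|$, and $dv_\gamma=-dh_\gamma\,v_\gamma$. Hence $A$ is a nuclear Fr\'echet dg-algebra, usually without unit. Its opposite belongs to the twist $(-h,\sigma^{-1})$. For $\Lambda=\Gamma\cap R$ with $R$ a connected subgroup, we write $A_\Lambda=\Omega(Y)\rtimes\Lambda$.

\begin{definition}
A \emph{module} is a bounded dg-module $K$ of nuclear Fr\'echet spaces for which $A\hot K\to K$ is onto. It is \emph{projective} if, as a graded module, it is a direct summand of $A\hot V$ with $V$ bounded and nuclear Fr\'echet.
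\end{definition}

For example, let $X\to Y$ be an equivariant map and $w$ a weight on $X$. Let $\tau$ be a $1$-cochain on $X$ of the same exponential form as $\sigma$, such that
\begin{equation}\label{EqModule}
\delta\tau=\sigma,\qquad|\tau|=e^{h-\delta w}.
\end{equation}
Then $u_\gamma f=\tau_\gamma\,\gamma f$ makes $\Omega(X,w)$ a module.

\begin{lemma}\label{LemUnit}
For every module, $A\otimes_AK=K$. Closed dg-submodules and quotients of modules are modules.
\end{lemma}
\begin{proof}
Take a dyadic partition of unity $\sum_j\rho_j^2=1$ on $Y$. For $n\in A\hot V$, the elements $\rho_jn$ decay faster than any power of $2^{-j}$, and $\sum\rho_j^2n=n$. This property passes to quotients and to closed submodules. The map $n\mapsto\sum\rho_j\otimes\rho_jn$ is continuous by Banach--Steinhaus. It is a section of $A\hot K\to K$ and an inverse of $A\otimes_AK\to K$.
\end{proof}

In particular polynomial forms and the $v_\gamma$ act on every module. For $N$ projective, $N\otimes_AK$ is a natural summand of some $V\hot K$, so it is exact in $K$.

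\begin{definition}
A module $K$ is \emph{null} if $N\otimes_AK$ is acyclic for all projective right modules $N$. A \emph{weak equivalence} is a closed map of degree zero with null cone. The category $D(A)$ is the Verdier quotient of the homotopy category of modules by the null modules. We write $\simeq$ for isomorphism in $D(A)$.
\end{definition}

\begin{lemma}\label{LemNull}
Let $K$ be a module over $\Omega(Y)$.
\begin{enumerate}
\item Suppose that $K=\varprojlim K/F^j$ for closed submodules $K=F^0\supset F^1\supset\cdots$. If each $F^j/F^{j+1}$ is acyclic and annihilated by $\Omega^{>0}(Y)$, then $K$ is null.
\item If $K$ is null, then so are its external product with any module, its twist $(K,d+dw)$ by a weight, and its restriction of scalars along any map $Y\to Y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $N$ projective, $N\otimes(F^j/F^{j+1})$ is a bounded double complex with exact rows. The limit of a surjective system of acyclic complexes is acyclic.

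(2) Each operation can be moved to the projective module $N$, where it preserves projectivity. For instance, $N\otimes(K\boxtimes K')=(N\otimes_{\Omega(Y')}K')\otimes_{\Omega(Y)}K$.
\end{proof}

\subsection{Stationary phase}
Let $\C_y$ be the one-dimensional module given by evaluation at a point $y$.

\begin{proposition}\label{PropPhase}
The following maps are weak equivalences.
\begin{enumerate}
\item Over $\C$: integration $\Omega(\R,\kappa y^2)\to\C[-1]$ for $\kappa\le0$, and evaluation at the origin $\Omega(\R,\kappa y^2)\to\C$ for $\kappa>0$.
\item Over $\Omega(\R_t)$: the map $\Omega(\R^2,ty)\to\C_0[-1]$ which restricts to $t=0$ and integrates over $y$.
\item Over $\Omega(\C)$: the augmentation $[\Omega(\C)\xrightarrow{z}\Omega(\C)]\to\C_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For $\kappa=0$ this is the Poincar\'e lemma. Otherwise $\partial_y+2\kappa y$ is a creation or annihilation operator on $\Sch(\R)$.

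(2) The map is onto. Let $F^0$ be its kernel, with differential $d+t\,dy+y\,dt$. For $j\ge1$ let $F^j$ consist of the forms vanishing to order $j$ along $t=0$, where $dt$ has order one. Then $F^0/F^1$ is acyclic by (1). For $j\ge1$, the quotient $F^j/F^{j+1}$ is the tensor product of $\Omega(\R_y)$ with the acyclic complex $\C t^j\to\C t^{j-1}dt$. By Borel's lemma and Lemma \ref{LemNull}, $F^0/F^\infty$ is null.

Filter $F^\infty=\bigcap F^j$ by the degree in $dt$. On the two quotients the differential is $\partial_y+t$, acting on Schwartz functions flat along $t=0$. After Fourier transform in $y$ it is multiplication by $t+i\eta$. This is bijective because $|t+i\eta|\ge|t|$. So $F^\infty$ is null as well.

(3) The sequence $0\to\Sch(\C)\xrightarrow{z}\Sch(\C)\to\C[[\bar z]]\to0$ is exact, see \cite[\S4.3]{AB}. The kernel of $\C[[\bar z]][d\bar z]\to\C_0$ is null by Lemma \ref{LemNull}, using the order of vanishing.
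\end{proof}

By Lemma \ref{LemNull}(2), we may apply the proposition with any additional variables and with any weight pulled back from the base.

\begin{corollary}\label{CorRes}
Every $\Omega(Y)$-module $K$ receives a weak equivalence from a projective module $\tilde K$.
\end{corollary}
\begin{proof}
An external product of the maps (2) and (3) gives a resolution $\tilde\C_0\to\C_0$ that is free as a graded module. Let $\Omega(Y)$ act on $\tilde K=\tilde\C_0\boxtimes K$ through the addition $Y\times Y\to Y$. A linear change of coordinates on $Y\times Y$ shows that this action is free.
\end{proof}

Thus a derived tensor product $\otimes^L$ over $\Omega(Y)$ is defined by resolving either factor.

\subsection{Kernels}
The next result allows us to check weak equivalences without regard to the group.

\begin{proposition}\label{PropDescent}
Let $N$ be a projective right $A$-module and $K$ a left module. If $N\otimes_{\Omega(Y)}K$ is acyclic, then so is $N\otimes_AK$. Consequently:
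\begin{enumerate}
\item a module is null over $A$ if and only if it is null over $\Omega(Y)$;
\item induction $A\otimes_{A_\Lambda}(-)$ preserves weak equivalences;
\item a null projective module has acyclic tensor product with every module.
\end{enumerate}
\end{proposition}
\begin{proof}
The group $\Gamma$ acts on $N\otimes_{\Omega(Y)}K$ by the chain maps $n\otimes n'\mapsto nv_\gamma^{-1}\otimes v_\gamma n'$. Each term is a summand of a translation module $\Sch(\Gamma)\hot V$. The group homology of such a module is $V$, in degree zero. Indeed, if $\gamma$ generates a central subgroup with torsion free quotient, then $\gamma-1$ is injective with cokernel $\Sch(\Gamma/\langle\gamma\rangle)\hot V$, and we use induction. So the coinvariants are Hausdorff and equal $N\otimes_AK$. A bounded acyclic complex of modules without higher homology has acyclic coinvariants.

The consequences follow using Corollary \ref{CorRes}, since restriction and induction between $\Omega(Y)$, $A_\Lambda$ and $A$ preserve projective modules.
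\end{proof}

\begin{definition}
A \emph{kernel} is a module over $A_1\hot A_2^{op}$ which is projective over $A_1$ and projective over $A_2^{op}$. Kernels $K,K'$ are \emph{mutually inverse} if there are weak equivalences of bimodules $K\otimes_{A_2}K'\to A_1$ and $K'\otimes_{A_1}K\to A_2$.
\end{definition}

Tensoring with a kernel preserves projective modules and null modules. By Proposition \ref{PropDescent}(3), a weak equivalence of kernels gives an isomorphism of functors $D(A_2)\to D(A_1)$. Mutually inverse kernels therefore give equivalences.

\subsection{Finite modules}

\begin{definition}
A \emph{partner} of a projective module $N$ is a projective right module $N^\vee$ together with a closed bimodule map $\langle\,,\rangle:N\hot N^\vee\to A$ of degree zero. A cycle $\bv=\sum n_i^\vee\otimes n_i$ of degree zero in $N^\vee\otimes_AK$ defines a closed map
\[T_\bv:N\to K,\qquad T_\bv(n)=\sum\langle n,n_i^\vee\rangle n_i .\]
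Morphisms in $D(A)$ of this form are \emph{nuclear}. An object is \emph{finite} if it is isomorphic to a projective module whose identity is nuclear in $D(A)$. Let $\Br(A)$ be the thick subcategory generated by the finite objects.
\end{definition}

The functor $H^0(N^\vee\otimes_A-)$ descends to $D(A)$, and $f\circ T_\bv=T_{f_*\bv}$ for every morphism $f$ of $D(A)$. A cycle $\bu=\sum n_i^\vee\otimes n_i$ in $N^\vee\otimes_AN$ also defines a nuclear endomorphism $T_\bu^\vee(n^\vee)=\sum n_i^\vee\langle n_i,n^\vee\rangle$ of $N^\vee$.

\begin{lemma}\label{LemHom}
If $T_\bu=1$ in $D(A)$, then $T_\bu^\vee\otimes1$ is an idempotent on $H^0(N^\vee\otimes_AK)$, with image isomorphic to $\Hom_{D(A)}(N,K)$.
\end{lemma}
\begin{proof}
The map $f\mapsto f_*\bu$ is a section of $\bv\mapsto T_\bv$. The other composite is $\bv\mapsto(1\otimes T_\bv)\bu=(T_\bu^\vee\otimes1)\bv$.
\end{proof}

\begin{lemma}\label{LemTransport}
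Mutually inverse kernels preserve nuclear endomorphisms. In particular they induce an equivalence $\Br(A_2)\simeq\Br(A_1)$.
\end{lemma}
\begin{proof}
We omit tensor signs. Let $\mu:KK'\to A_1$ and $\nu:K'K\to A_2$ be the weak equivalences. Using $\mu$, a partner $N^\vee$ of $N$ gives a partner $N^\vee K'$ of $KN$. Lift the class of $\bu\in N^\vee N$ along $\nu$ to a cycle $\bu_1\in N^\vee K'KN$. This cycle defines a map $f:N\to K'KN$ with $(\nu\otimes1)f$ homotopic to $T_\bu$. The endomorphism $T_{\bu_1}$ of $KN$ is $(\mu\otimes1\otimes1)(1\otimes f)$. Hence in $D(A_1)$
\[1\otimes T_\bu=(1\otimes\nu\otimes1)(\mu\otimes1\otimes1)^{-1}\circ T_{\bu_1},\]
which is nuclear.
\end{proof}

\section{The algebras of a generalized complex nilmanifold}
\subsection{The twist}\label{SecTwist}
Let $M=\Gamma\backslash G$ be a nilmanifold, and let $\mathcal G$ be a unitary gerbe with connection on $M$ whose curvature $H$ is invariant. An invariant $H$-twisted generalized complex structure is given by
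\[\fl=\{X+\eta:\ X\in\e,\ \eta|_\e=\iota_X\epsilon\}\subset(\g\oplus\g^*)_\C ,\]
see \cite{Gu}. Here $\e\subset\g_\C$ is a subalgebra with $\e+\bar\e=\g_\C$, the form $\epsilon\in\wedge^2\e^*$ satisfies $d\epsilon=-H|_\e$, and $\omega=\im\epsilon$ is non-degenerate on $\s=\e\cap\g$. Without the last condition we call $(\e,\epsilon,\mathcal G)$ a \emph{triple}. The Lie algebroid $L$ is the bundle on $M$ with fiber $\fl$. We write $\bar M$ for $M$ with the triple $(\e,-\epsilon,\mathcal G^{-1})$.

Let $S\subset G$ and $E\subset G_\C$ be the corresponding subgroups. The orbit of $G_\C$ through the base point of $G_\C/E\times G_\C/\bar E$ is open. It is also closed, since $G_\C$ is unipotent. Taking real points gives a polynomial isomorphism
\[Z:=G/S\cong G_\C/E\cong\C^k.\]
Thus $G$, and $G/P$ for every connected $P\subset S$, is a polynomial space with complex coordinates pulled back from $Z$. Forms on $G$ modulo the $dz_j$ are functions with values in $\wedge\e^*$.

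By the polynomial Poincar\'e lemma, choose a real $2$-form $B$, real $1$-forms $a_g$ and real functions $f_{g,g'}$ on $G$, polynomial in all variables, such that
\[dB=H,\qquad da=\delta B,\qquad df=\delta a\]
in the full de Rham complex. As $G$ is contractible, $\mathcal G$ is given by the $\Gamma$-equivariant cocycle $(B,a,b^{-1}e^{2\pi if})$ for some $b:\Gamma^2\to U(1)$. Next choose $\alpha$ and $\phi_g$ in $\Omega_{pol}(G)$, with $\phi$ polynomial in $g$, such that
\[d\alpha=2\pi i(\epsilon+B),\qquad d\phi=\delta\alpha-2\pi ia.\]
Then $c=\delta\phi+2\pi if$ is holomorphic. Put
\[\sigma=b^{-1}e^c,\qquad h=\re\phi,\qquad\lambda=\re\alpha|_\s .\]
So $\lambda$ is a $1$-form along the leaves $gS$, and $\sigma$ is a cocycle. We have
\begin{equation}\label{EqTwist}
|\sigma|=e^{\delta h},\qquad\text{and along the leaves}\qquad dh=\delta\lambda,\quad d\lambda=-2\pi\omega .
\end{equation}
These choices can be pulled back, and they can be subtracted for two triples with the same $\e$.

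Call a triple \emph{trivialized} if we are given an invariant real $2$-form $F$ with $(\epsilon+F)|_\e=0$ and an isomorphism of $\mathcal G$ with the trivial gerbe with curving $F$.

\begin{lemma}\label{LemTrivial}
For a trivialized triple there are a weight $\psi$ on $G$ and a cochain $\tau=\nu e^\chi$, with $\nu:\Gamma\to U(1)$ and $\chi_g$ a holomorphic polynomial depending polynomially on $g$, such that
\[\lambda=d\psi,\qquad\delta\tau=\sigma,\qquad|\tau|=e^{h-\delta\psi}.\]
\end{lemma}
\begin{proof}
Successively write
\begin{equation}\label{EqGauge}
B=F+d\eta,\qquad a=\delta\eta+dq,\qquad f=\delta q+\mu,\qquad\alpha=2\pi i\eta+d\Psi,
\end{equation}
where the $\mu_{g,g'}$ are constants. The isomorphism of gerbes gives $\nu$ with $b^{-1}e^{2\pi i\mu}=\delta\nu$. Put $\psi=\re\Psi$ and $\chi=\phi+2\pi iq-\delta\Psi$. Then $d\chi=0$ and $\delta\chi=c-2\pi i\mu$.
\end{proof}

\subsection{Polarizations}

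\begin{definition}
A \emph{polarization} is a connected subgroup $P\subset S$ whose Lie algebra is Lagrangian for $\omega$, together with a weight $\varphi_P$ on $G$ such that $\lambda_P=\lambda-d\varphi_P$ vanishes along the cosets $gP$. Two polarizations are \emph{adjacent} if $\p_1\cap\p_2$ has codimension one in $\p_1$ and $\p_1+\p_2$ is a subalgebra.
\end{definition}

The weight $\varphi_P$ exists because $\lambda$ is closed along the cosets. By \eqref{EqTwist}, $h^P=h-\delta\varphi_P$ descends to $Y_P=G/P$. We define
\[A_P=\Omega(Y_P)\rtimes\Gamma,\qquad\text{with twist }(h^P,\sigma).\]
The difference of two sets of choices in \S\ref{SecTwist} belongs to a trivialized triple. After changing $\varphi_P$ by $\psi$, Lemma \ref{LemTrivial} gives an isomorphism $u_\gamma\mapsto\tau_\gamma u'_\gamma$ of the two algebras. The same argument applies to invariant $B$-field transformations of the pair $(\fl,\mathcal G)$.

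\begin{lemma}\label{LemChain}
Polarizations exist, and any two of the underlying subgroups are joined by a chain of adjacent ones.
\end{lemma}
\begin{proof}
Let $\xi\ne0$ be central in $\s$. As $\omega$ is closed, $\xi^\perp$ contains $[\s,\s]$. So $\xi^\perp/\R\xi$ is a symplectic nilpotent Lie algebra. Its Lagrangian subalgebras correspond to those of $\s$ containing $\xi$. If $\xi\notin\p$, then $\p$ is adjacent to $\R\xi+(\p\cap\xi^\perp)$. Both claims follow by induction.
\end{proof}

\subsection{Change of polarization}
Let $P_1,P_2$ be polarizations, and abbreviate $A_{P_i}$, $Y_{P_i}$, $\varphi_{P_i}$ to $A_i$, $Y_i$, $\varphi_i$. On the diagonal subgroup of $\Gamma\times\Gamma$, condition \eqref{EqModule} holds for the space $G/(P_1\cap P_2)$ with $\tau=1$ and $w=\varphi_2-\varphi_1$.

\begin{definition}
The \emph{Laplace kernel} $K_{12}$ is the $A_1\hot A_2^{op}$-module induced from the module
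\[k_{12}=\Omega\big(G/(P_1\cap P_2),\ \varphi_2-\varphi_1\big)\]
of the diagonal subgroup.
\end{definition}

We have $K_{12}=A_1\otimes_{\Omega(Y_1)}k_{12}=k_{12}\otimes_{\Omega(Y_2)}A_2$, so $K_{12}$ is a kernel and $K_{11}=A_1$. The composite $K_{12}\otimes_{A_2}K_{23}$ is induced from the forms on the fiber product over $Y_2$, with the sum of the two weights.

\begin{theorem}\label{ThmIndep}
For any three polarizations there is an integer $j$ with $K_{12}\otimes_{A_2}K_{23}\simeq K_{13}[j]$. If $P_1$ and $P_2$ are adjacent, then $K_{12}$ and $K_{21}[1]$ are mutually inverse. In general $K_{12}$ induces equivalences $D(A_2)\simeq D(A_1)$ and $\Br(A_2)\simeq\Br(A_1)$.
\end{theorem}
\begin{proof}
If only the weight $\varphi_P$ changes, the kernels compose strictly. By Lemmas \ref{LemChain} and \ref{LemTransport}, it is therefore enough to prove the first two claims for adjacent $P_1,P_2$. By Proposition \ref{PropDescent}, it is enough to find $G$-equivariant maps before induction that are weak equivalences of modules over forms.

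Let $Q=P_1P_2$ and $P_0=P_1\cap P_2$. The $P_i$ have codimension one in $Q$, so they are normal and $Q/P_0\cong\R^2$. The Lie algebra of $Q$ is $\p_0^\perp$. On every coset of $Q$, the form $d\lambda$ is pulled back from one and the same nonzero constant area form on $\R^2$. Let $X_i\in\p_i\setminus\p_0$.

\emph{The inverse.} The fiber product for $K_{12}\otimes K_{21}$ consists of the pairs $(gP_0,g\exp(tX_2)P_0)$. Right translation by $\exp(yX_1)$ makes it a principal $\R$-bundle over $Y_1\times\R_t$, and its map to $Y_1\times Y_1$ factors through this base. Since $X_i\varphi_i=\lambda(X_i)$ and $[X_1,X_2]\in\p_0$,
\[X_2X_1(\varphi_2-\varphi_1)=d\lambda(X_1,X_2).\]
In a trivialization of the bundle the weight is therefore $w'+\kappa ty$. Here $\kappa\ne0$ is constant, and $w'$ is a weight on the base that vanishes at $t=0$. By Proposition \ref{PropPhase}(2), restriction to $t=0$ followed by integration over $y$ gives a weak equivalence $K_{12}\otimes K_{21}\to A_1[-1]$. The other composite is symmetric.

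\emph{Composition.} There are three cases.

Suppose that $\p_3\cap\p_2\not\subset\p_0$. Then $P_2=(P_3\cap P_2)P_0$, so the fiber product is $G/(P_0\cap P_3)$. Moreover $\p_3\cap\p_1$ is orthogonal to $\p_1+\p_2$, and so lies in $\p_0$. Thus $K_{12}\otimes K_{23}\cong K_{13}$.

Suppose that $\p_3\cap\p_1\not\subset\p_0$. The first case gives $K_{23}\cong K_{21}\otimes K_{13}$, and so $K_{12}\otimes K_{23}\simeq K_{13}[-1]$.

In the remaining case $P_3\cap P_1=P_3\cap P_2=:C$. Counting dimensions shows that $C$ has codimension one in $P_3\cap Q$, and that we can choose the $X_i$ with $X=X_1+X_2\in\p_3$. The map
\[(gC,y)\longmapsto\big(g\exp(yX_1)P_0,\ g\exp(yX)C\big)\]
identifies $G/C\times\R$ with the fiber product, over $Y_1\times Y_3$. The weight is $(\varphi_3-\varphi_1)(g)$ plus the integral of $\lambda$ around a triangle. This triangle has vertices $g$, $g\exp(yX)$, $g\exp(yX_1)$ and sides in cosets of $P_3$, $P_2$, $P_1$. By Stokes' theorem the integral is $\kappa y^2$ for a nonzero constant $\kappa$. Proposition \ref{PropPhase}(1) finishes the proof.
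\end{proof}

\section{Smoothness and properness}
\subsection{Averaging over a Lagrangian subgroup}
In this subsection $G=S$, and there is no lattice. Fix a connected Lagrangian subgroup $R$, of dimension $m$. For a polarization $P$ put
\[W_P(r,x)=\int_1^r\lambda_P+\int_1^x(r^*\lambda_P-\lambda_P),\qquad r\in R,\]
where the first path lies in $R$. This is a weight on $R\times Y_P$ with $W_P(rr',x)=W_P(r,r'x)+W_P(r',x)$. The map $(r,x)\mapsto(rx,x)$ makes $\Av_P=\Omega(R\times Y_P,W_P)$ a kernel over $\Omega(Y_P)$. Base points of homogeneous spaces are denoted by $o$.

\begin{lemma}\label{LemAv}
Restriction to $x=o$ followed by integration over $R$ is a weak equivalence of left modules $\Av_R\to\C_o[-m]$.
\end{lemma}
\begin{proof}
We first show that $\Av_P\simeq N\boxtimes N'$ for some modules $N,N'$. The function $W_P(r,x)+\varphi_P(rx)-\varphi_P(x)$ does not depend on $P$. Hence $k_{12}\otimes\Av_{P_2}\cong\Av_{P_1}\otimes k_{12}$. By the proof of Theorem \ref{ThmIndep}, the claim does not depend on $P$ either.

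Choose a central $\xi\ne0$ and take $P$ with $\xi\in\p$. Let $t:S\to\R$ be the homomorphism with $dt=\iota_\xi d\lambda$. The form $\lambda_P$ descends to the group $S'=\ker t/\exp\R\xi$. Let $P'$ and $R'$ be the images of $P$ and $R\cap\ker t$ in $S'$. They are Lagrangian, and $Y'=S'/P'$ is the hyperplane $t=0$ of $Y_P$. By induction, the claim holds for the kernel $\Av'$ of these data.

If $\xi\in\rr$, then $\exp(y\xi)$ acts trivially on $Y_P$ and $W_P(\exp(y\xi),x)=yt(x)$. Proposition \ref{PropPhase}(2) gives $\Av_P\simeq\Av'[-1]$.

If $\xi\notin\rr$, choose a one-parameter subgroup $r_y$ of $R$ with $t(r_y)=y$. Write $x=r_{y}x'$ and $r=r_{y'}r'r_{-y}$, with $x'\in Y'$ and $r'\in R'$. Then
\[W_P(r,x)=W_P(r_{y'},r'x')+W_P(r',x')-W_P(r_y,x').\]
The outer terms are weights on the two factors $Y_P$. Up to these weights, $\Av_P$ is $\Omega(\R)\boxtimes\Av'\boxtimes\Omega(\R)$. The claim follows in both cases.

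Now take $P=R$, and let $J$ be the kernel of $\Omega(Y_R)\to\C_o$. The resolution of $\C_o$ in Corollary \ref{CorRes} shows that $\C_o\otimes^L\C_o\simeq\C$ and $\C_o\otimes^LJ\simeq0$. As $R$ fixes $o$ and $W_R(r,o)=0$, we have $\C_o\otimes\Av_R\simeq\C_o[-m]$. With $C=\C_o\otimes^LN$ this gives
\[C\hot(N'\otimes^L\C_o)\simeq\C[-m],\qquad C\hot(N'\otimes^LJ)\simeq0.\]
So $N'\otimes^LJ\simeq0$, and $\Av_R\otimes J$ is null. Therefore the map $\Av_R\to\Av_R\otimes\C_o=\Omega(R)\hot\C_o$ is a weak equivalence. It remains to integrate.
\end{proof}

\subsection{Invariant branes}\label{SecBranes}
We return to a generalized complex nilmanifold $M$.

\begin{definition}
An \emph{invariant Lagrangian brane} is a connected subgroup $R\subset G$, together with a trivialization of the restricted triple $(\e_R,\epsilon,\mathcal G)$ on $\Lambda\backslash R$, where we require that:
\begin{itemize}
\item $\Lambda=\Gamma\cap R$ is a lattice in $R$;
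\item $\e_R=\e\cap\rr_\C$ satisfies $\e_R+\bar\e_R=\rr_\C$;
\item $\p=\rr\cap\s$ is Lagrangian in $\s$.
\end{itemize}
\end{definition}

These are generalized complex branes in the sense of \cite{Gu}. They include complex and Lagrangian subnilmanifolds. Branes through other points of $M$ are treated by conjugating $\Gamma$.

We use the polarization $P$ determined by the brane. Write $Y=Y_P$, $A=A_P$ and $m=\dim P$, and write $h$ for $h^P$. The orbit $Z_R=R/P\subset Y$ is a complex affine space, of dimension $k_R$ say, and it embeds in $Z$. Lemma \ref{LemTrivial} on $R$ provides $\psi$ and $\tau$. The weight $\psi_0=\psi-\varphi_P$ descends to $Z_R$, and \eqref{EqModule} holds for $\Lambda$. We put
\[\Lb_0=\Omega(Z_R,\psi_0),\qquad\Lb=A\otimes_{A_\Lambda}\Lb_0 .\]
We will resolve $\Lb_0$ by averaging in the real normal directions and by a Koszul complex in the complex ones. The Koszul complex has to be made equivariant first.

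Let $\mathcal Q=\Omega_{pol}(R)\otimes\C[z]$, an algebra of forms on $R\times Z$, where $z(o)=0$. Let $I$ be the kernel of the restriction $\mathcal Q\to\Omega_{pol}(R)$ to the graph $z=ro$. The coordinates $s=(s_1,\dots,s_k)$ of $r^{-1}z$ are $R$-invariant and generate $I$. The invariant subalgebra is $\mathcal Q^R=\wedge\e_R^*\otimes\C[s]$, and $I$ is the tensor product of $I^R$ with the polynomial functions on $R$. So $I$ has no higher polynomial cohomology as an $R$-module. Since $\delta c$ is constant on $Z$, the cochain $c(z)-c(ro)$ is a cocycle with values in $I$. We can therefore choose functions $\beta_g\in I$ and a $1$-form $\theta\in I$ with
\begin{equation}\label{EqZigzag}
\delta\beta=c(z)-c(ro),\qquad\delta\theta=d\beta .
\end{equation}
The form $d\theta$ is invariant.

\begin{lemma}\label{LemKoszul}
The module $\Kos=\mathcal Q^R\otimes\wedge(\C^k[1])$ has a connection $\nabla$ of degree one, with leading term $\iota_s$, such that $\nabla^2=-d\theta$ and the augmentation $\varepsilon:\Kos\to\wedge\e_R^*$ is closed. The complex $(\mathcal Q\otimes_{\mathcal Q^R}\Kos,\nabla+\theta)$ is homotopy equivalent to the Koszul complex of $z-z(ro)$, compatibly with the augmentations. The shifted dual $\Kos^\vee[k]$ has the same properties for $-\theta$.
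\end{lemma}
\begin{proof}
Start with $\nabla=\iota_s+d$. The lowest term of $\nabla^2+d\theta$ in form degree is $\mathcal Q^R$-linear, commutes with $\iota_s$, and takes values in $\ker\varepsilon$. As $(\ker\varepsilon,\iota_s)$ is acyclic, this term is the $\iota_s$-boundary of a linear map into $\ker\varepsilon$. Subtract that map from $\nabla$ and repeat. The process ends because form degrees are bounded.

Both complexes in the second claim are free of finite rank as graded modules. They map onto $\Omega_{pol}(R)$ with kernels that are acyclic on each step of the filtration by form degree. So their complexes of maps into these kernels are acyclic, which gives the homotopy equivalence.

Let $e$ span $\wedge^k\C^k$. For degree reasons $\nabla e\equiv\eta e$ modulo $I$, with $\eta\in\e_R^*$. By the homotopy equivalence, $d+\eta$ annihilates a nonzero polynomial on $R$. Invariant vector fields act locally nilpotently on polynomials, so $\eta=0$. Evaluation on $e$ modulo $I$ is therefore a closed augmentation of $\Kos^\vee[k]$.
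\end{proof}

\begin{theorem}\label{ThmBrane}
The module $\Lb_0$ has a projective resolution $N$ over $A_\Lambda$, with a partner $N^\vee$ and a cycle $\bu$, such that $T_\bu=1$ and $T_\bu^\vee=1$ in the derived categories. In particular $\Lb$ is finite, and for every $A$-module $K$
\begin{equation}\label{EqHom}
\Hom^*_{D(A)}(\Lb,K)\cong H^*(N^\vee\otimes_{A_\Lambda}K).
\end{equation}
\end{theorem}
\begin{proof}
\emph{Step 1: the module.} On $R\times Y$, the cochain $h'_g(r,y)=h_g(y)-h_g(ro)-\re\beta_g$ is a cocycle. It equals $\delta w$ for $w(r,y)=-h'_r(r,y)$. Define
\[N=\Omega\big(R\times Y,\ \psi_0(ro)+w\big)\otimes_{\mathcal Q^R}\Kos[m],\]
with differential $\nabla+\theta$ and with $u_\gamma$ acting by $\tau_\gamma(ro)e^{\beta_\gamma}\gamma$. By \eqref{EqZigzag} the action commutes with the differential and satisfies \eqref{EqModule}.

The graded module $N$ is free over $\Omega(Y)$. Choose $\rho\in C_c^\infty(R)$ with $\sum_{\gamma\in\Lambda}\gamma\rho=1$. Then $n\mapsto\sum v_\gamma\otimes\rho v_\gamma^{-1}n$ splits the map $A_\Lambda\otimes_{\Omega(Y)}N\to N$. So $N$ is projective.

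\emph{Step 2: the augmentation.} Define $\pi:N\to\Lb_0$ by applying $\varepsilon$, restricting to $y=ro$, and integrating along $R\to Z_R$. This map is closed and $A_\Lambda$-linear. We check over $\Omega(Y)$ that it is a weak equivalence.

By Lemma \ref{LemKoszul} and Proposition \ref{PropPhase}(3), $\varepsilon$ is a weak equivalence onto the weighted forms on
\[X=\{s=0\}=\{(r,rx):\ r\in R,\ x\in S/P\}.\]
There $w=\int_o^x(r^*\lambda_P-\lambda_P)$. Choose a polynomial section $\varsigma:Z_R\to R$, and write $r=\varsigma p$ with $p\in P$. Then
\[w=\int_o^{px}(\varsigma^*\lambda_P-\lambda_P)+W_P(p,x),\]
where $W_P$ is formed for the Lagrangian subgroup $P$ of $S$. The first term depends only on the point $rx$ of $RS/P\cong Z_R\times S/P$. Up to a weight on this space, the remaining map is thus the external product of $\Omega(Z_R)$ with the map of Lemma \ref{LemAv}.

\emph{Step 3: the partner.} Put
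\[N^\vee=\Omega\big(R\times Y,\ -\psi_0(ro)-w\big)\otimes_{\mathcal Q^R}\Kos^\vee[k_R].\]
By Lemma \ref{LemKoszul}, this is a shift of the module that Step 1 produces for $\bar M$. The holomorphic volume form of $Z_R$ is $R$-invariant, because $R$ is unipotent. Integration over $R$ against it gives an equivariant closed pairing $\{\,,\}:N\otimes_{\Omega(Y)}N^\vee\to\Omega(Y)$. We set
\[\langle n,n^\vee\rangle=\sum_{\gamma\in\Lambda}\{n,n^\vee v_\gamma^{-1}\}v_\gamma\in A_\Lambda .\]

\emph{Step 4: the cycle.} The complex $N^\vee\otimes_{A_\Lambda}\Lb_0$ is the complex of $\Lambda$-coinvariants of weighted $\Kos^\vee[k_R]$-valued forms on $R\times Z_R$. Smooth forms of this kind make up a complex of fine sheaves $\mathcal F$ on $\Lambda\backslash(R\times Z_R)$. A compactly supported section $\bv$ of $\mathcal F$ defines an element of $N^\vee\otimes_{A_\Lambda}\Lb_0$, and $T_\bv$ is integration over $R$ against $\bv$.

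Let $\mathcal F'\supset\mathcal F$ be the complex of fine sheaves whose coefficients are distributions on $R$ depending smoothly on the point of $Z_R$. A compactly supported section $\bv$ of $\mathcal F'$ still defines a continuous $A_\Lambda$-linear map
\[N\to\Lb_0,\qquad n\mapsto\sum_\gamma v_\gamma\int_R(v_\gamma^{-1}n)\,\rho\bv,\]
since $v_\gamma^{-1}n$ decays rapidly on compact sets. This assignment commutes with the differentials. The map $\pi$ arises in this way from a cycle supported on the compact set $\Lambda\backslash\{(r,ro)\}$.

The inclusion $\mathcal F\to\mathcal F'$ is a quasi-isomorphism. Indeed, locally we may replace $\Kos$ by the ordinary Koszul complex. We then filter by Koszul degree and use the Poincar\'e and Dolbeault lemmas with smooth parameters. So the compactly supported cohomologies agree, and $\pi$ is homotopic to $T_\bv$ for a smooth cycle $\bv$. Lift its class along the quasi-isomorphism $1\otimes\pi$ to a cycle $\bu\in N^\vee\otimes_{A_\Lambda}N$. Then $\pi T_\bu=\pi$ in $D(A_\Lambda)$, so $T_\bu=1$.

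The same argument for $\bar M$ gives a cycle $\bu'$ with $T_{\bu'}^\vee=1$. Since $(1\otimes T_\bu)\bu'=(T_{\bu'}^\vee\otimes1)\bu$, the two cycles are cohomologous. Finally, induce all data to $A$. Formula \eqref{EqHom} follows from Lemma \ref{LemHom}, because the idempotent there is invertible by Proposition \ref{PropDescent}(3).
\end{proof}

\begin{corollary}\label{CorSmooth}
For every polarization $P$, the diagonal bimodule of $A_P$ is finite.
\end{corollary}
\begin{proof}
The diagonal $\Delta G$ is an invariant Lagrangian brane of $M\times\bar M$, with polarization $\Delta S$. Let $\Lb_\Delta$ be its module. We can choose $\varphi_{\Delta S}$ to vanish on $\Delta G$, and take $\psi=0$ and $\tau=1$. The algebra $A_P\hot A_P^{op}$ belongs to the polarization $P\times P$, and $(P\times P)\cap\Delta S=\Delta P$. The Laplace kernel therefore takes $\Lb_\Delta$ to the module induced from $\Omega(\Delta G/\Delta P)$, with weight zero. This is the diagonal bimodule. Apply Theorems \ref{ThmIndep} and \ref{ThmBrane}.
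\end{proof}

\subsection{The finiteness theorem}
Let $A_\Delta$ be the algebra of $M\times\bar M$ for the polarization $\Delta S$, and let $\mathcal Z$ be the right module of the diagonal brane. The map $(g,g')\mapsto(gg'^{-1},g'S)$ identifies $Y_{\Delta S}$ with $G\times Z$ as a real affine space. The module $\mathcal Z$ consists of the Schwartz forms on $\Gamma\times Z\subset G\times Z$. Its differential is $\bar\partial$ plus multiplication by a polynomial form. Only complex directions remain, so that ordinary elliptic estimates apply.

\begin{lemma}\label{LemRiesz}
Let $T=T_\bu$ be a nuclear endomorphism of a projective $A_\Delta$-module $N$. Then $1-T$ has finite-dimensional cokernel on $H^*(\mathcal Z\otimes_{A_\Delta}N)$.
\end{lemma}
\begin{proof}
Let $\mathcal H_j$ be the Hilbert space of forms on $\Gamma\times Z$ of Sobolev class $j\geq0$. Let $\mathcal Z_j$ be the Fr\'echet space of those that stay in $\mathcal H_j$ after multiplication by any polynomial. Elements of $A_\Delta$ act continuously from $\mathcal H_j$ to $\mathcal Z_j$, and the proof of Lemma \ref{LemUnit} applies to $\mathcal Z_j$. Write $N$ as a graded summand of $A_\Delta\hot V$, with inclusion $i$ and projection $p$. Then $W_j=\mathcal Z_j\otimes_{A_\Delta}N$ is a summand of $\mathcal Z_j\hot V$, and $W=\mathcal Z\otimes_{A_\Delta}N$ is the intersection of the $W_j$. By Rellich's lemma and the nuclearity of $V$, bounded subsets of $W_{j+1}$ are relatively compact in $W_j$.

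We claim that $T$ maps a neighborhood of zero in $W_j$ to a bounded set. Write $\bu=\sum t_ln_l^\vee\otimes n_l$ with $\sum|t_l|<\infty$ and with bounded sequences $n_l^\vee$, $n_l$. The pairing $W_j\times N^\vee\to\mathcal H_j$ is continuous. So the norms of all $\langle x,n_l^\vee\rangle$ are bounded by one continuous seminorm of $x\in W_j$. The map $\mathcal H_j\times N\to W_j$ is continuous too. This proves the claim.

Let $\Pi$ be convolution with a fundamental solution of the Dolbeault complex of $Z=\C^k$, cut off outside a neighborhood of zero. Both $\Pi$ and $1-[d,\Pi]$ map $\mathcal Z_j$ to $\mathcal Z_{j+1}$. The commutators of $i$ and $p$ with the differentials are $A_\Delta$-linear, so they preserve Sobolev classes. Hence
\[\Theta=1-[d,\ p(\Pi\otimes1)i]\]
maps $W_j$ to $W_{j+1}$. The chain map $\Phi=\Theta T$ is homotopic to $T$, maps $W_j$ to $W_{j+1}$, and is a compact operator on $W_1$.

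Let $C\subset W$ be the space of cycles and $\bar C$ its closure in $W_1$, so that $\bar C\cap W=C$. By the Riesz theory of compact operators on locally convex spaces \cite{Le}, $(1-\Phi)\bar C$ has finite codimension in $\bar C$. If $x\in\bar C$ and $(1-\Phi)x\in C$, then induction gives $x\in W_j$ for all $j$. So $(1-\Phi)C$ has finite codimension in $C$.
\end{proof}

\begin{theorem}\label{ThmProper}
For $N,N'\in\Br(M)$, the space $\Hom^*(N,N')$ is finite-dimensional.
\end{theorem}
\begin{proof}
We may assume that $N,N'$ are projective over $A=A_P$, with $T_\bu=1$ and $T_{\bu'}=1$ in $D(A)$. The endomorphism $T=T_{\bu'}\boxtimes T_\bu^\vee$ of the projective $A\hot A^{op}$-module $N'\boxtimes N^\vee$ is nuclear. By Lemma \ref{LemHom}, $\Hom^*(N,N')$ is the cokernel of $1-T$ on the cohomology of
\[N^\vee\otimes_AN'=A\otimes_{A\hot A^{op}}(N'\boxtimes N^\vee).\]
Let $K$ be the Laplace kernel from $P\times P$ to $\Delta S$. As in Corollary \ref{CorSmooth}, $\mathcal Z\otimes_{A_\Delta}K\cong A$. So the complex above is $\mathcal Z\otimes K\otimes(N'\boxtimes N^\vee)$.

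By Theorem \ref{ThmIndep} and Lemma \ref{LemTransport}, the endomorphism $1\otimes T$ of $K\otimes(N'\boxtimes N^\vee)$ is isomorphic in $D(A_\Delta)$ to a nuclear endomorphism of a projective module. On projective modules the functor $H^*(\mathcal Z\otimes-)$ respects such isomorphisms, since $\mathcal Z$ has a projective resolution by Theorem \ref{ThmBrane}. Now apply Lemma \ref{LemRiesz}.
\end{proof}

\subsection{Floer groups and Hochschild cohomology}
We keep the notation of \S\ref{SecBranes}.

\begin{lemma}\label{LemEnd}
We have $\Hom^*(\Lb,\Lb)\cong H^*(N^\vee\otimes_{A_\Lambda}\Lb_0)$.
\end{lemma}
\begin{proof}
Over $A_\Lambda$ we have $\Lb=\Lb_0\oplus\Lb'$, where $\Lb'$ consists of forms on $Z'=\Gamma Z_R\setminus Z_R$. By \eqref{EqHom} and Proposition \ref{PropDescent}, it suffices to show that $\Omega(Z_R,-\psi_0)\otimes^L_{\Omega(Y)}\Lb'$ is acyclic. Resolve $\Lb'$ as in Corollary \ref{CorRes}, and filter by form degree on $Z_R\times Z'$. After Fourier transform, the associated graded complex is the Koszul complex of the functions
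\[x_j-x'_j+i\eta_j,\qquad z_j-z'_j\]
on Schwartz functions on $Z_R\times Z'\times\R^m$. The projection $Y\to G/R$ is polynomial and takes $\Gamma Z_R$ to a discrete set. So $|y-y'|$ is bounded below by an inverse polynomial on $Z_R\times Z'$. The sum of the squared moduli of the functions above is therefore invertible. As it is also null-homotopic, the complex is acyclic.
\end{proof}

\begin{corollary}\label{CorFloer}
Let $M$ be of symplectic type. Then $\Hom^*(\Lb,\Lb)\cong H^*(\Lambda\backslash R,\C)$. For two invariant Lagrangian branes with $\rr_1\cap\rr_2=0$, the morphism space is concentrated in one degree, and its dimension is the number of intersection points.
\end{corollary}
\begin{proof}
Here $Z$ is a point, and $N^\vee\otimes_{A_\Lambda}\Lb_0$ is the de Rham complex of $\Lambda\backslash R$. In the transverse case $R_2\cong Y_1$, and $K_{12}\otimes\Lb_2$ is induced from the weighted forms on $R_2$, on which $\Lambda_2$ acts freely and cocompactly. This module is projective. In \eqref{EqHom} we may therefore replace $N^\vee$ by a shift of $\C_o$. The result lies in one degree and has one basis vector for each element of $\Lambda_1\backslash\Gamma/\Lambda_2$. Since $G=R_1R_2$, these double cosets correspond to the intersection points.
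\end{proof}

Following \cite[\S4.2]{AB}, put $\HH^*(A)=\Hom^*_{D(A\hot A^{op})}(A,A)$.

\begin{theorem}\label{ThmHH}
There is an isomorphism of graded vector spaces $\HH^*(A_P)\cong H^*(M,L)$.
\end{theorem}
\begin{proof}
By the proof of Corollary \ref{CorSmooth}, we must compute $\Hom^*(\Lb_\Delta,\Lb_\Delta)$. The constructions \eqref{EqZigzag} and Lemma \ref{LemKoszul} also make sense for $R=G$ acting on $Z$. Let $\mathcal Q$, $I$, $\theta$ and $\Kos$ now refer to this case. For the diagonal brane we may then use $\Kos$ on the first factor of $Z\times Z$ and $\Kos^\vee[k]$ on the second.

The complex of Lemma \ref{LemEnd} becomes the complex of $\Gamma$-coinvariants of $\Omega(G\times Z)\otimes_{\mathcal Q^G}\operatorname{End}\Kos$. Composition with $\varepsilon$ is a quasi-isomorphism before taking coinvariants, by Lemma \ref{LemKoszul} and Proposition \ref{PropPhase}(3). It remains one afterwards, by the proof of Proposition \ref{PropDescent}. Hence
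\[\HH^*(A_P)=H^*\big(C^\infty(M)\otimes\Hom_{\mathcal Q^G}(\Kos,\wedge\e^*)\big).\]

Let $\mathfrak m=(s)\subset\C[s]$, so that $\mathfrak m/\mathfrak m^2=\Ann\e\subset\g_\C^*$. Let $\kappa\in\wedge^2\e^*\otimes\Ann\e$ be the linear part of $d\theta$. Consider the normalized bar resolution $\bigoplus_j\mathcal Q^G\otimes\mathfrak m^{\otimes j}[j]$ of $\wedge\e^*$, with the usual extra term that inserts the curvature $-d\theta$. As in Lemma \ref{LemKoszul}, $\varepsilon$ lifts to a closed map from $\Kos$ to this resolution. On cochains which are alternating multiderivations at $s=0$, the bar differential vanishes. After dividing by $j!$ in degree $j$, the insertion term acts on them as contraction with $\pm\kappa$. We obtain a map of dg-modules over $\wedge\e^*$,
\[\big(\wedge\e^*\otimes\wedge(\Ann\e)^*,\ d\pm\iota_\kappa\big)\longrightarrow\Hom_{\mathcal Q^G}(\Kos,\wedge\e^*).\]
Modulo $\e^*$ it is the standard isomorphism $\wedge(\mathfrak m/\mathfrak m^2)^*\cong\operatorname{Ext}_{\C[s]}(\C,\C)$, so it is an isomorphism. Its source is the Chevalley--Eilenberg complex of the abelian extension of $\e$ by $\Ann\e$ with cocycle $\pm\kappa$.

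It remains to identify this extension with $\fl$. Extend $\epsilon$ to an invariant form $\tilde\epsilon$ and $\alpha$ to a polynomial form $\tilde\alpha$ in the full de Rham complex of $G$. The splitting $X\mapsto X+\iota_X\tilde\epsilon$ of $\fl\to\e$ has cocycle $(X,X')\mapsto\iota_{X'}\iota_X(H+d\tilde\epsilon)$. On the other hand, the class of $\kappa$ can be computed from any solution of \eqref{EqZigzag} modulo $I^2$. The module $I/I^2$ is the ideal generated by the $dz_j$ in the polynomial de Rham complex, modulo its square. There $c(z)-c(ro)$ corresponds to the full differential $dc$, and a solution is
\[\beta=d\phi+2\pi ia-\delta\tilde\alpha,\qquad\theta=2\pi i(B+\tilde\epsilon)-d\tilde\alpha .\]
For it, $d\theta=2\pi i(H+d\tilde\epsilon)$. The two classes are thus proportional by a nonzero constant, and the extensions are isomorphic as Lie algebras over $\e$.
\end{proof}

\section{Coherent sheaves and T-duality}
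\subsection{Complex nilmanifolds}
For a complex manifold $M$ and a $\bar\partial$-closed $(0,2)$-form $B$, let $\mathcal A(M,B)$ be the Dolbeault algebra with curvature $2\pi iB$. A module over it is \emph{cohesive} if it is finitely generated and projective as a graded module. For compact $M$ we use the following facts, for which see \cite{Bl} and \cite[\S1, \S3.2]{AB}.
\begin{itemize}
\item The homotopy category of cohesive modules is idempotent complete, and is equivalent to the twisted derived category $D^b_{\mathrm{coh}}(M,B)$.
\item A projective module is homotopy equivalent to a cohesive one if its reduction modulo forms of positive degree is homotopy equivalent to a bounded complex of finitely generated projective $C^\infty(M)$-modules.
\end{itemize}
The definitions of $D$ and $\Br$, and Lemma \ref{LemTransport}, apply without change to $\mathcal A(M,B)$.

\begin{theorem}\label{ThmComplex}
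If $\s=0$ and $\mathcal G$ is trivial, then $\Br(M)\simeq D^b_{\mathrm{coh}}(M,-\epsilon)$.
\end{theorem}
\begin{proof}
Here $Y=G$ and $\sigma=\delta(e^\phi)$. Let $u_\gamma$ act on $\Omega(G)$ by $e^{\phi_\gamma}\gamma$. The operator $d+\alpha$ commutes with this action, and its square is $2\pi i\epsilon$. We obtain a bimodule over $A$ and $\mathcal A=\mathcal A(M,-\epsilon)$. Changing the signs of $\phi$ and $\alpha$ gives a bimodule in the other direction. Partitions of unity show that both are projective on each side. Their composites are isomorphic to $A$ and $\mathcal A$, because $G\times_MG=G\times\Gamma$ and $\Sch(G)_\Gamma=C^\infty(M)$. So $\Br(M)\simeq\Br(\mathcal A)$.

A cohesive module $N$ is finite, with its dual as partner. Moreover $\Hom_{\mathcal A}(N,K)=N^\vee\otimes_{\mathcal A}K$ is acyclic for null $K$. So cohesive modules form a full thick subcategory of $\Br(\mathcal A)$.

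Conversely, let $T_\bu=1$ on $N$ in $D(\mathcal A)$. Then $N$ is a summand in $D(\mathcal A)$ of the cone $C$ of $1-T_\bu$. Reduce modulo forms of positive degree. In each degree, $T_\bu$ becomes $n\mapsto\sum t_lf_l(n)n_l$. Here $\sum|t_l|<\infty$, the $n_l$ are bounded, and the $f_l$ are equicontinuous linear maps to $C^\infty(M)$. A tail $T'$ of this sum factors through $C^\infty(M,\ell^1)$. The composite in the other order is the smooth operator valued function $(t_lf_l(n_{l'}))_{l,l'}$. For a late enough tail its supremum norm is less than one, and then $1-T'$ is invertible.

So in each degree $1-T_\bu$ is an invertible map plus a map of finite rank over $C^\infty(M)$. Its cone in that degree is homotopy equivalent to a two-term complex of free modules of finite rank. The reduction of $C$ is a finite, degreewise split extension of these cones. By the second fact above, $C$ is homotopy equivalent to a cohesive module.
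\end{proof}

\subsection{Proof of T-duality}
Let $G$ and $\hat G$ be central extensions of a nilpotent group $G_0$ by $\R\xi$ and $\R\hat\xi$. We also write $\xi,\hat\xi$ for their exponentials. Let $\Gamma$ and $\hat\Gamma$ be lattices which are extensions of one lattice $\Gamma_0\subset G_0$ by $\langle\xi\rangle$ and $\langle\hat\xi\rangle$. Thus $M$ and $\hat M=\hat\Gamma\backslash\hat G$ are circle bundles over the same base. Put
\[\tilde G=G\times_{G_0}\hat G,\qquad\tilde\Gamma=\Gamma\times_{\Gamma_0}\hat\Gamma .\]

\begin{definition}
The generalized complex nilmanifolds $M$ and $\hat M$ are \emph{T-dual} if there is an invariant real $2$-form $F$ on $\tilde G$ such that:
\begin{itemize}
\item $F(\xi,\hat\xi)=\pm1$;
\item on $\tilde\Gamma\backslash\tilde G$, the gerbe $\mathcal G\otimes\hat{\mathcal G}^{-1}$ is isomorphic to the trivial gerbe with curving $F$;
\item $\hat\fl$ is obtained from $\fl$ by pulling back to $\tilde\g$, applying $X+\eta\mapsto X+\eta+\iota_XF$, and pushing forward to $\hat\g$.
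\end{itemize}
\end{definition}

This is the correspondence of \cite{CG2}, with the equation $H-\hat H=dF$ lifted to gerbes. It is symmetric in $M$ and $\hat M$, with $F$ replaced by $-F$.

\begin{theorem}\label{ThmT}
If $M$ and $\hat M$ are T-dual, there is a kernel inducing equivalences
\[D(\hat M)\simeq D(M),\qquad\Br(\hat M)\simeq\Br(M).\]
\end{theorem}
\begin{proof}
By Theorem \ref{ThmIndep} we are free to choose the polarizations. We choose them so that the two algebras become Morita equivalent.

\emph{Step 1: the polarizations.} If $\xi\notin\e$, then $\fl$ contains a covector $\eta$ with $\eta(\xi)=-F(\hat\xi,\xi)$. The element $\hat\xi+\eta+\iota_{\hat\xi}F$ then descends to $\hat\fl$, so that $\hat\xi\in\hat\e$. By symmetry we may therefore assume that $\xi\in\s$. By the proof of Lemma \ref{LemChain}, there is a polarization with $\xi\in\p$.

Let $\tilde\e,\tilde\p$ be the preimages of $\e,\p$ in $\tilde\g_\C,\tilde\g$. The preimage of $\hat\e$ is
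\[\e'=\{X\in\tilde\e:\ (\epsilon+F)(X,\xi)=0\},\]
and $\hat\epsilon=\epsilon+F$ on $\e'$. We have $\tilde\e=\e'\oplus\C\hat\xi$. As $\epsilon+F$ is real on $\tilde\p$, also $\tilde\p=\p'\oplus\R\hat\xi$ with $\p'=\tilde\p\cap\e'$. The subalgebra $\hat\p=\p'/\R\xi$ of $\hat\s$ is isotropic and has dimension $\dim\p-1$. Since $\dim\hat\e=\dim\e-1$, we have $\dim\hat\s=\dim\s-2$. So $\hat\p$ is Lagrangian. With $Y=G/P$ and $\hat Y=\hat G/\hat P$, the map $\hat Y\to Y$ is a principal $\R\hat\xi$-bundle. On the complex quotients, $\hat Z\to Z$ is a principal $\C\hat\xi$-bundle.

The triple $(\e',\epsilon-\hat\epsilon,\mathcal G\otimes\hat{\mathcal G}^{-1})$ is trivialized by $F$. Apply Lemma \ref{LemTrivial} to it, and take $\varphi_{\hat P}=\varphi_P-\psi$. This is a primitive of $\hat\lambda$ along $\p'$, so it descends to $\hat G$. We obtain a holomorphic cochain $\tau=\nu e^\chi$ of $\tilde\Gamma$ on $\hat Y$ with
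\begin{equation}\label{EqTau}
\delta\tau=\sigma/\hat\sigma,\qquad|\tau|=\exp(h^P-\hat h^{\hat P}).
\end{equation}

\emph{Step 2: a coordinate on the fiber.} We use \eqref{EqGauge} for the difference triple. The cochains $c,\hat c,f,\hat f$ vanish on the pairs $(\xi,\hat\xi)$ and $(\hat\xi,\xi)$, because they are normalized. Also $\xi$ acts trivially on $\hat Y$. Antisymmetrizing the formula for $\delta\chi$ therefore gives
\[(\hat\xi-1)\chi_\xi=2\pi i\big((\hat\xi-1)q_\xi-(\xi-1)q_{\hat\xi}\big).\]
The form $a_\xi$ vanishes along $\hat\xi$, and $\hat a_{\hat\xi}$ vanishes along $\xi$. So, up to sign, the bracket is the integral of the $1$-form $\eta$ of \eqref{EqGauge} around a unit square spanned by $\xi$ and $\hat\xi$. The forms $B$ and $\hat B$ vanish on this square. By Stokes' theorem the bracket is $\pm F(\xi,\hat\xi)=\pm1$.

Hence $z_0=\pm\chi_\xi/2\pi i$, for the appropriate sign, increases by one under translation by $\hat\xi$. Being a holomorphic polynomial, it trivializes $\hat Z\to Z$. Its real part $t$ trivializes $\hat Y\to Y$, and its imaginary part descends to $Y$. Modulo $dz_0$ we have $dt=-i\,d\im z_0$. So
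\[\Omega(\hat Y)=\Omega(Y)\hot\Sch(\R_t)\]
as graded algebras.

\emph{Step 3: the kernel.} Let $A=A_P$ and $\hat A=A_{\hat P}$. For $\gamma\in\tilde\Gamma$ put
\[U_\gamma=\tau_\gamma\hat u_\gamma,\qquad V_\gamma=e^{-h^P_\gamma}U_\gamma=\frac{\tau_\gamma}{|\tau_\gamma|}\hat v_\gamma .\]
By \eqref{EqTau}, the $U_\gamma$ are closed and multiply with the cocycle $\sigma$, and the $V_\gamma$ are multipliers of $\hat A$. The element $U=U_{\hat\xi}=V_{\hat\xi}$ commutes with $\Omega(Y)$ and with all $V_\gamma$, and it translates $t$ by one unit. The element $V_\xi$ is a constant times $e^{\pm2\pi it}$. Letting $v_\gamma$ act by $V_\gamma$, we obtain dg-bimodules
\[\mathcal T=\hat A/(U-1)\hat A,\qquad\mathcal T'=\hat A/\hat A(U-1)\]
over $(A,\hat A)$ and $(\hat A,A)$.

Consider the graded subalgebras
\begin{align*}
A_1&=\Omega(Y)\rtimes\langle\xi\rangle=\Omega(Y)\hot C^\infty(\R/\Z),\\
\hat A_1&=\Omega(\hat Y)\rtimes\langle\hat\xi\rangle=\Omega(Y)\hot(\Sch(\R)\rtimes\Z).
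\end{align*}
Expanding in the $V_\gamma$ along a polynomial section of $\tilde\Gamma\to\Gamma_0$ gives
\[\mathcal T=A\otimes_{A_1}\Omega(\hat Y)=\Omega(\hat Y)\otimes_{\hat A_1}\hat A,\]
and similarly for $\mathcal T'$. The space $\Sch(\R)$ is projective over $C^\infty(\R/\Z)$ and over $\Sch(\R)\rtimes\Z$. So $\mathcal T$ and $\mathcal T'$ are kernels.

Let $\Sigma=\sum_{j\in\Z}U^j$. The closed bimodule map
\[\mathcal T'\otimes_A\mathcal T\to\hat A,\qquad x\otimes x'\mapsto x\Sigma x',\]
is an isomorphism, because $\Sch(\R)\otimes_{C^\infty(\R/\Z)}\Sch(\R)=\Sch(\R\times\Z)$. The other composite $\mathcal T\otimes_{\hat A}\mathcal T'$ is the space of coinvariants of $\hat A$ under left and right multiplication by $U$. The map $x\mapsto\Sigma x\Sigma$ identifies it with the space of sums $\sum_{\gamma\in\Gamma_0}a_\gamma V_\gamma\Sigma$ whose coefficients are smooth and periodic in $t$, and Schwartz on $\Gamma_0\times Y$. Expanding in Fourier series, that is, in powers of $V_\xi$, identifies this dg-bimodule with $A\Sigma\cong A$. So $\mathcal T$ and $\mathcal T'$ are mutually inverse, and Lemma \ref{LemTransport} completes the proof.
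\end{proof}

\begin{example}
Let $M$ be the Kodaira--Thurston manifold, with $de^4=e^1\wedge e^2$, the symplectic form $e^1\wedge e^4+e^2\wedge e^3$ and the trivial gerbe. Dualizing first along $e_4$ and then along $e_3$ gives a complex $2$-torus with a gerbe whose class $\pm e^1\wedge e^2\wedge\hat e^4$ is not torsion. By Theorem \ref{ThmT}, the two have equivalent categories of branes. This realizes over $\C$ the mirror pair of \cite{Ab,AH}.
\end{example}

\end{document}
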